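\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cc}{\boldsymbol{c}}

\title[Kolyvagin derivatives and the pseudo-isomorphism class]
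{Kolyvagin derivatives and the pseudo-isomorphism class
of dual fine Selmer groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the dual fine Selmer group of a Galois representation over a
power series ring $\Lambda$. Ohshita attached ideals $\mf{C}_i(\cc)$ of
$\Lambda$ to an Euler system $\cc$, and showed that at height one primes
they lie in the higher Fitting ideals of $X$. Assuming the main
conjecture, he obtained equality for one-variable deformations and their
cyclotomic deformations. We deduce all these results from one inequality
between $\mf{C}_i(\cc)$ and $\mf{C}_{i+1}(\cc)$. Its proof uses neither
the structure theory of Kolyvagin or Stark systems nor specialization to
discrete valuation rings, and it gives the equality in any number of
variables.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

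\subsection{Setting and main results}

Fix an odd prime $p$ and a finite set $\Sigma\ni p$ of primes. Write
$G_\Sigma$ for the Galois group of the maximal extension of $\QQ$
unramified outside $\Sigma\cup\{\infty\}$, and $H^j_\Sigma(-)$ for its
continuous cohomology. Let $\mca{O}$ be the ring of integers of a finite
extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $k$.
Let $\Lambda=\mca{O}[[x_1,\dots,x_r]]$, with maximal ideal $\mf{m}$.

Our object is a finite free $\Lambda$-module $\TT$ with a continuous
linear action of $G_\Sigma$. Put $\bar T=\TT/\mf{m}\TT$ and
$\mca{A}^*=\Hom_{\mathrm{cont}}(\TT,\mu_{p^\infty})$, and let $\Omega$ be
the extension of $\QQ$ cut out by $\TT$ and $\mu_{p^\infty}$. The
following hypotheses, labelled as in \cite{Oh}, are in force throughout.
\begin{itemize}
\item[(A1)] $\bar T$ is absolutely irreducible.
\item[(A2)] $\TT/(\tau-1)\TT\simeq\Lambda$ for some
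$\tau\in G_{\QQ(\mu_{p^\infty})}$.
\item[(A3)] $H^0(\QQ,\bar T)=H^0(\QQ,\mca{A}^*[\mf{m}])=0$.
\item[(A5)] $H^1(\Omega/\QQ,\bar T)=H^1(\Omega/\QQ,\mca{A}^*[\mf{m}])=0$.
\item[(A6)] $H^0(I_\ell,\mca{A}^*[\mf{m}])=0$ for
$\ell\in\Sigma\setminus\{p\}$, where $I_\ell$ is the inertia group.
\item[(A7)] $H^0(\QQ_p,\mca{A}^*[\mf{m}])=0$.
\end{itemize}
Two further hypotheses of \cite{Oh} will not be needed: (A4), a
restriction when $p=3$, and (A8), which asks that $\TT^-$ have rank one.

The dual fine Selmer group $X$ is the Pontryagin dual of
\[
\Sel_p(\QQ,\mca{A}^*)=\ker\Bigl(H^1_\Sigma(\mca{A}^*)\longrightarrow
H^1(\QQ_p,\mca{A}^*)\times\prod_{p\ne\ell\in\Sigma}
H^1(I_\ell,\mca{A}^*)\Bigr).
\]
For an Euler system $\cc=\{c(n)\}_n$ for $\TT$ (see \S\ref{ssES}), put
\[
\Ind_\Lambda(\cc)=\{f(c(1))\mid
f\in\Hom_\Lambda(H^1_\Sigma(\TT),\Lambda)\},
\]
and consider two conditions.
\begin{itemize}
\item[(NV)] $c(1)$ is not $\Lambda$-torsion.
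\item[(MC)] (NV) holds, and $\cha_\Lambda(X)=\Ind_\Lambda(\cc)$.
\end{itemize}
In analogy with Kurihara's higher Stickelberger ideals \cite{Ku}, Ohshita
defined ideals $\mf{C}_0(\cc)\subseteq\mf{C}_1(\cc)\subseteq\cdots$ of
$\Lambda$ from the Kolyvagin derivatives of $\cc$. They are recalled in
\S\ref{secCi}. The first result is \cite[Theorem 1.1]{Oh}.

\begin{thm}\label{thmA}
Suppose that $\cc$ extends in the cyclotomic direction and satisfies
{\rm (NV)}. Then $X$ is a torsion $\Lambda$-module, and
\[
\Fitt_{\Lambda_\mf{p},i}(X_\mf{p})\supseteq\mf{C}_i(\cc)\Lambda_\mf{p}
\]
for all $i\ge0$ and all height one primes $\mf{p}$ of $\Lambda$.
\end{thm}

The second is \cite[Theorem 1.2]{Oh} when $r=1$. Here $r$ is arbitrary.

\begin{thm}\label{thmB}
If moreover $\cc$ satisfies {\rm (MC)}, then
\[
\Fitt_{\Lambda_\mf{p},i}(X_\mf{p})=\mf{C}_i(\cc)\Lambda_\mf{p}
\]
for all $i\ge0$ and all height one primes $\mf{p}$. Thus the ideals
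$\mf{C}_i(\cc)$ determine $X$ up to pseudo-isomorphism.
\end{thm}

The remaining main result, \cite[Theorem 1.3]{Oh}, concerns two-variable
cyclotomic deformations. It is a special case of Theorem \ref{thmB}; see
Corollary \ref{corcyc}.

\subsection{Strategy}

Both theorems come from the following statement.

\begin{thm}\label{thmstep}
Suppose that $\cc$ extends in the cyclotomic direction. Let $\mf{p}$ be a
height one prime and $i,d\ge0$. If $X_\mf{p}$ surjects onto
$(\Lambda_\mf{p}/\mf{p}^d\Lambda_\mf{p})^{i+1}$, then
\[
\mf{C}_i(\cc)\Lambda_\mf{p}\subseteq
\mf{p}^d\,\mf{C}_{i+1}(\cc)\Lambda_\mf{p}.
\]
\end{thm}

Under (NV), this says that the defect
$\ord_\mf{p}\mf{C}_i(\cc)-\ord_\mf{p}\Fitt_{\Lambda,i}(X)$ is
non-increasing in $i$. The defect is nonnegative for large $i$, since the
Fitting ideal is then the unit ideal. So it is always nonnegative.
Condition (MC) makes it vanish for $i=0$, and hence for all $i$.

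Over $\ZZ_p$, inequalities of this shape go back to Kolyvagin \cite{Ko};
see also \cite{Mc}. One adds a well-chosen prime $\ell$ to the index of a
derivative class $\kappa_n$ and applies the reciprocity law. Two devices
let us carry out this step over $\Lambda$.
\begin{itemize}
\item The finite quotients of $\Lambda$ are not principal ideal rings, so
there need not be a best prime $\ell$. We use all suitable primes at once.
The reciprocity law then says that a quadratic function of $\Frob_\ell$
vanishes, and we polarize this identity (Proposition \ref{propkey}).
\item The integer $n$ varies with the finite quotient. But it matters only
through one element of $\Lambda$ and $i$ elements of $X$, so we can take a
cluster point in the compact space $\Lambda\times X^i$ (\S\ref{sslimit}).
\end{itemize}
The arithmetic results quoted are Tate and Poitou--Tate duality,
Chebotarev's theorem, and the perfectness of Galois cohomology complexes.
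The properties of Kolyvagin derivatives that we need are proved below.

For comparison, the proof in \cite{Oh} starts from the structure theory of
Kolyvagin systems over discrete valuation rings \cite[\S5.2]{MR}. It
reaches $\Lambda$ by the specialization methods of \cite[\S5.3]{MR} and
\cite{Oc}. For the equality it requires that $\mf{C}_i(\cc)$ commute with
specialization, and this accounts for its restrictions on $\Lambda$ and
$\TT$.

Later work goes through Stark systems. Burns, Sakamoto and Sano
\cite{BSS} prove the analogous inclusion over zero-dimensional Gorenstein
rings, with equality for a basis of the module of Kolyvagin systems over a
principal ideal ring. Bullach and Burns \cite{BB} relate Euler systems to
determinants of Selmer complexes over complete Gorenstein rings. The
closest later result is Angurel's \cite{An}, over $\ZZ_p[[x]]$ with
$p\ge5$. He develops Stark and Kolyvagin systems in Sweeting's ultraproduct
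cohomology \cite{Sw}, and proves that the latter form a free module of rank
one. He then shows that a generator computes the Fitting ideals up to
finite index, and exactly under a further hypothesis. These works cover
higher core rank and other Selmer structures, which we do not treat. Our
argument needs no core ranks, transverse conditions, exterior powers or
patched cohomology, and no knowledge of the module of Kolyvagin systems.
Its cluster point step is a rudimentary form of the patching in
\cite{Sw,An}.

Sections \ref{secprel}--\ref{secCi} are preparatory, and their contents are
essentially known. The two devices above occupy \S\ref{secstep}, where
Theorem \ref{thmstep} is proved. Theorems \ref{thmA} and \ref{thmB} follow
in \S\ref{secpf}, and cyclotomic deformations are treated in
\S\ref{secapp}.

\section*{Notation}

The Pontryagin dual of $M$ is $M^\vee$, and $G_K$ is the absolute Galois
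group of a field $K$. Frobenius elements are arithmetic. Let
$\mca{N}_\Sigma$ be the set of squarefree positive integers prime to
$\Sigma$. For $n\in\mca{N}_\Sigma$, let $\nu(n)$ be its number of prime
factors, and put $H_n=\Gal(\QQ(\mu_n)/\QQ)=\prod_{\ell\mid n}H_\ell$.
Since $\Omega$ is unramified outside $\Sigma\cup\{\infty\}$,
\begin{equation}\label{eqdisj}
\Gal(\Omega(\mu_n)/\QQ)=\Gal(\Omega/\QQ)\times H_n .
\end{equation}
A class in $H^1$ and a cocycle representing it are often given the same
name. The coboundary $g\mapsto(g-1)w$ is written $\partial w$.

\section{Preliminaries}\label{secprel}

This section collects what we need about Fitting ideals, finite quotients
of $\Lambda$ and Galois cohomology.

\subsection{Higher Fitting ideals}

Let $M$ be a finitely generated torsion $\Lambda$-module and $\mf{p}$ a
height one prime. Write
$M_\mf{p}\simeq\bigoplus_{j\ge1}\Lambda_\mf{p}/\mf{p}^{d_j}\Lambda_\mf{p}$,
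where $d_1\ge d_2\ge\cdots$ and almost all $d_j$ are zero. Then
\begin{equation}\label{eqFitt}
\ord_\mf{p}\Fitt_{\Lambda_\mf{p},i}(M_\mf{p})=\sum_{j>i}d_j .
\end{equation}
For $i=0$ this is $\ord_\mf{p}\cha_\Lambda(M)$. The numbers $d_j$, for all
$\mf{p}$, determine $M$ up to pseudo-isomorphism.

\subsection{Finite quotients of $\Lambda$}

For $m\ge1$ put
\[
\mf{a}_m=(\varpi^m,x_1^m,\dots,x_r^m),\qquad
R_m=\Lambda/\mf{a}_m,\qquad T_m=\TT/\mf{a}_m\TT,
\]
and $T_m^*=\Hom(T_m,\mu_{p^\infty})=\mca{A}^*[\mf{a}_m]$. When $m$ is
fixed we drop it from the notation. All composition factors of the
$R[G_\QQ]$-module $T$ are isomorphic to $\bar T$, and those of $T^*$ to
$\mca{A}^*[\mf{m}]$. So the vanishing statements in (A3) and (A5)--(A7)
hold for $T$ and $T^*$ as well.

The ring $R$ is a finite complete intersection, hence Gorenstein. It is
therefore self-injective, its socle $R[\mf{m}]$ is isomorphic to $k$, and
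$R^\vee\simeq R$. We fix such an isomorphism, and so identify $M^\vee$
with $\Hom_R(M,R)$ for finite $R$-modules $M$. By duality, a submodule of
$\Hom_R(M,R)$ is determined by the common kernel of its elements. In
particular, an ideal of $R$ is determined by its annihilator.

For an element $x$ of an $R$-module $M$, put
\[
\Ind(x)=\{f(x)\mid f\in\Hom_R(M,R)\}.
\]
By self-injectivity, this ideal is unchanged if $M$ is replaced by a
submodule containing $x$. If $M$ is finite free, it is generated by the
coordinates of $x$, so that $x\in\Ind(x)M$.

\subsection{Control of Galois cohomology groups}

Let $S$ be a finite set of primes disjoint from $\Sigma$. By
\cite[Proposition 1.6.5]{FK}, the complex
$\mathbf{R}\Gamma(G_{\Sigma\cup S},\TT)$ is perfect over $\Lambda$, and
its derived tensor product with $R_m$ is
$\mathbf{R}\Gamma(G_{\Sigma\cup S},T_m)$. The cohomology of $\bar T$ lies
in degrees $1$ and $2$, by (A3) and because $p$ is odd. So a minimal
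representative of this complex is a map of finite free $\Lambda$-modules
\begin{equation}\label{eqcx}
F_S^1\longrightarrow F_S^2 .
\end{equation}
Its reduction modulo $\mf{a}_m$ computes $H^j_{\Sigma\cup S}(T_m)$. Put
\[
Y=Y_m=\ker\Bigl(H^1_\Sigma(T^*)\longrightarrow
\bigoplus_{\ell\in\Sigma}H^1(\QQ_\ell,T^*)\Bigr).
\]
This is a finite module. For the two parts of the next lemma, compare
\cite[\S2.3]{Oh} and \cite{Sa,BSS} respectively.

\begin{lem}\label{lemcontrol}
\begin{enumerate}[{\rm (i)}]
\item $X$ is finitely generated, and $X/\mf{a}_mX\simeq Y_m^\vee$.
\item Suppose that $H^2(\QQ_\ell,T)$ is $R$-free for each $\ell\in S$, and
that $Y$ injects into $\bigoplus_{\ell\in S}H^1(\QQ_\ell,T^*)$. Then
$H^1_{\Sigma\cup S}(T)$ is a finite free $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Local duality, (A6) and (A7) give $H^2(\QQ_\ell,T)=0$ for
$\ell\in\Sigma$. Also $H^0(\QQ,T^*)=0$. Poitou--Tate duality
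\cite[\S8.6]{NSW} therefore gives an exact sequence
\[
0\longrightarrow Y(S)^\vee\longrightarrow H^2_{\Sigma\cup S}(T)
\longrightarrow\bigoplus_{\ell\in S}H^2(\QQ_\ell,T)\longrightarrow0,
\]
where $Y(S)\subseteq Y$ consists of the classes locally trivial on $S$.
In (ii) we have $Y(S)=0$. So the reduction of \eqref{eqcx} has free
cokernel, and hence free kernel.

For (i), take $S=\emptyset$ to get $Y_m^\vee\simeq H^2_\Sigma(T_m)$,
compatibly in $m$. By (A6), $H^1(\QQ_\ell,\mca{A}^*)$ injects into
$H^1(I_\ell,\mca{A}^*)$ for $p\ne\ell\in\Sigma$. Thus
$\Sel_p(\QQ,\mca{A}^*)=\varinjlim Y_m$, and
\[
X\simeq\varprojlim H^2_\Sigma(T_m)
=\Coker(F^1_\emptyset\to F^2_\emptyset).
\]
Reducing modulo $\mf{a}_m$ gives
$X/\mf{a}_mX\simeq H^2_\Sigma(T_m)\simeq Y_m^\vee$.
\end{proof}

From now on we identify $X/\mf{a}_mX$ with $Y^\vee=\Hom_R(Y,R)$.

\section{Euler systems}\label{secES}

After the definitions, we prove the local relation between $\kappa_n$ and
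$\kappa_{n\ell}$, and describe the primes $\ell$ to which it will be
applied. The level $m$ is fixed throughout this section.

\subsection{Definition}\label{ssES}

For $\ell\notin\Sigma$ put $P_\ell(x)=\det(1-x\Frob_\ell\mid\TT)$. As in
\cite[\S3.1]{Oh}, an \emph{Euler system} for $\TT$ is a family of classes
$c(n)\in H^1(\QQ(\mu_n),\TT)$, for $n\in\mca{N}_\Sigma$, that are
unramified outside $p$ and satisfy
\[
\mathrm{Cor}_{\QQ(\mu_{n\ell})/\QQ(\mu_n)}\,c(n\ell)
=P_\ell(\Frob_\ell^{-1})\,c(n)
\]
whenever $\ell$ is a prime with $n\ell\in\mca{N}_\Sigma$.

Let $\Gamma$ be the Galois group of the cyclotomic $\ZZ_p$-extension of
$\QQ$. Let $\TT^\cyc=\TT\otimes_\Lambda\Lambda[[\Gamma]]$, with the Galois
action twisted by the tautological character. Euler systems for
$\TT^\cyc$ are defined in the same way, with determinants taken over
$\Lambda[[\Gamma]]$. We say that $\cc$ \emph{extends in the cyclotomic
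direction} if it is the image of an Euler system $\{\tilde c(n)\}_n$ for
$\TT^\cyc$ under the augmentation $\TT^\cyc\to\TT$. Until the end of
\S\ref{secpf} we fix such a $\cc$ and such an extension.

\subsection{Kolyvagin derivatives}

Let $\mca{P}_m$ be the set of primes $\ell\notin\Sigma$ such that
$\ell-1\in\mf{a}_m$ and $T/(\Frob_\ell-1)T\simeq R$. These conditions imply
$P_\ell(1)\in\mf{a}_m$. Let $\mca{N}_m$ be the set of squarefree products
of such primes, including $1$.

Fix a generator $\sigma_\ell$ of each $H_\ell$, independently of $m$. Put
$D_\ell=\sum_{j=0}^{\ell-2}j\sigma_\ell^j$ and
$D_n=\prod_{\ell\mid n}D_\ell$. Then
\begin{equation}\label{eqtele}
(\sigma_\ell-1)D_\ell=(\ell-1)-\sum_{j=0}^{\ell-2}\sigma_\ell^j .
\end{equation}
For $n\in\mca{N}_m$, the image of $D_nc(n)$ in $H^1(\QQ(\mu_n),T)$ is
$H_n$-invariant. Indeed, for $\ell\mid n$ the operator $\sigma_\ell-1$
sends it to the restriction of
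$-P_\ell(\Frob_\ell^{-1})D_{n/\ell}c(n/\ell)$. By induction on $\nu(n)$,
this equals $-P_\ell(1)D_{n/\ell}c(n/\ell)=0$.

By \eqref{eqdisj} and (A3), $H^0(\QQ(\mu_n),T)=0$. So there is a unique
class
\[
\kappa_n=\kappa_{n,m}\in H^1(\QQ,T)
\]
restricting to the image of $D_nc(n)$. It is unramified at every prime
$q\notin\Sigma$ not dividing $n$, since both $D_nc(n)$ and
$\QQ(\mu_n)/\QQ$ are.

\subsection{Local behavior}

Let $\ell\in\mca{P}_m$. Choose a place of $\overline\QQ$ above $\ell$, a
lift $\sigma\in I_\ell$ of $\sigma_\ell$, and a Frobenius element
$\varphi$ acting trivially on $\mu_\ell$. The endomorphism $1-\varphi$ of
$T$ has cokernel $R$, so it has matrix $\mathrm{diag}(1,\dots,1,0)$ in
suitable bases of source and target. Its adjugate $Q$ therefore induces an
isomorphism
\begin{equation}\label{eqadj}
Q\colon T/(\varphi-1)T\xrightarrow{\ \simeq\ }T^{\varphi=1}.
\end{equation}
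Choose a basis of each of these free modules of rank one.

Since $\ell-1$ kills $T$, evaluation at $\sigma$ gives
\[
H^1(\QQ_\ell,T)/H^1_{\mathrm{ur}}(\QQ_\ell,T)\simeq T^{\varphi=1}\simeq R.
\]
Let $v_\ell\colon H^1(\QQ,T)\to R$ be the resulting map. By local duality,
this quotient is dual to
$H^1_{\mathrm{ur}}(\QQ_\ell,T^*)\simeq T^*/(\varphi-1)T^*$. Pairing with
its basis thus defines an element
\[
e_\ell\in Y^\vee=X/\mf{a}_mX .
\]
As an $R$-linear form on $Y$, it has kernel
\begin{equation}\label{eqker}
\ker\bigl(Y\to H^1(\QQ_\ell,T^*)\bigr)
=\{y\in Y\mid y(\varphi)\in(\varphi-1)T^*\}.
\end{equation}
The modules $Rv_\ell(x)$ and $Re_\ell$ do not depend on the choices made.
Local duality also shows that $H^2(\QQ_\ell,T)\simeq T/(\varphi-1)T$ is
free.

Let $S\subseteq\mca{P}_m$ be finite. For $x\in H^1_{\Sigma\cup S}(T)$ and
$y\in Y$, the local invariants of $x\cup y$ sum to zero, and they vanish
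outside $S$. This is the reciprocity law
\begin{equation}\label{eqrec}
\sum_{q\in S}v_q(x)\,e_q=0\qquad\text{for all }x\in H^1_{\Sigma\cup S}(T).
\end{equation}

The next lemma is a case of Kolyvagin's finite--singular relation; compare
\cite[Theorem 4.5.4]{Ru} and \cite[Appendix A]{MR}. We include a proof
valid over $R$. It is the only place where the cyclotomic extension of
$\cc$ is used.

\begin{lem}\label{lemfs}
Let $n\ell\in\mca{N}_m$, where $\ell$ is a prime with
$\ell\equiv1\bmod n$. Then $v_\ell(\kappa_{n\ell})$ is a unit times the
image of $\kappa_n(\varphi)$ in $T/(\varphi-1)T\simeq R$.
\end{lem}

\begin{proof}
Put $K=\QQ(\mu_n)$ and $L=\QQ(\mu_{n\ell})$, so that $\sigma\in G_K$ and
$\varphi\in G_L$. Put $M=\TT^\cyc/(\ell-1)\TT^\cyc$, which has $T$ as a
quotient. Let $\delta$ and $Q$ be the determinant and adjugate of
$1-\varphi$ on $\TT^\cyc$.

We have $\delta=P_\ell(\gamma)$, where $\gamma\ne1$ is the image of
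$\varphi$ in $\Gamma$. Since $P_\ell(0)=1$ and $\gamma\in k[[\Gamma]]$ is
transcendental over $k$, the prime element $\varpi$ of $\Lambda[[\Gamma]]$
does not divide $\delta$. So $\delta$ is injective on $M$, and hence so is
$1-\varphi$.

Take cocycles $\xi\colon G_L\to M$ and $\eta\colon G_K\to M$ representing
the images of $D_n\tilde c(n\ell)$ and $D_n\tilde c(n)$. The element
$\sigma$ acts trivially on $M$, and it acts on cocycles by
$(\sigma\xi)(g)=\xi(\sigma^{-1}g\sigma)$. Being unramified at $\ell$, the
cocycle $\xi$ vanishes on $I_\ell\cap G_L$. This group contains
$\sigma^{\ell-1}$ and $\varphi^{-1}\sigma^{-j}\varphi\sigma^j$, so
\[
\sigma^{\ell-1}\xi=\xi,\qquad
(\sigma^j\xi)(\varphi)=\xi(\varphi)\quad\text{for all }j.
\]
As $\Frob_\ell$ is trivial in $H_n$, the Euler system relation provides
$w\in M$ with
\begin{equation}\label{eqnorm}
\sum_{j=0}^{\ell-2}\sigma^j\xi=\delta\eta+\partial w
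\qquad\text{on }G_L .
\end{equation}
Evaluating at $\varphi$ gives
$0=(\ell-1)\xi(\varphi)=(1-\varphi)(Q\eta(\varphi)-w)$. Hence
$w=Q\eta(\varphi)$.

Now project to $T$, where $\delta$ acts as zero. Represent $\kappa_n$ and
$\kappa_{n\ell}$ by cocycles on $G_\QQ$ extending $\eta$ and $D_\ell\xi$
respectively. The cocycle identity, \eqref{eqtele} and \eqref{eqnorm} give
\[
\partial(\kappa_{n\ell}(\sigma))=(\sigma-1)D_\ell\xi=-\partial w
\qquad\text{on }G_L .
\]
Since $H^0(L,T)=0$, we get
$\kappa_{n\ell}(\sigma)=-w=-Q\kappa_n(\varphi)$. Conclude by
\eqref{eqadj}.
\end{proof}

\subsection{Auxiliary primes}\label{ssaux}

Fix $n\in\mca{N}_m$ and put $\Delta=G_{\Omega(\mu_n)}$. By \eqref{eqdisj}
we may choose $\tau$ in (A2) to act trivially on $\mu_n$. Let $\Delta'$ be
the group generated by $\Delta$ and $\tau$.

Let $W$ be $T$ or $T^*$, and fix an isomorphism $W/(\tau-1)W\simeq R$. For
$T^*$ this is possible because the quotient is dual to
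$T^{\tau=1}\simeq R$. For $x\in H^1(\QQ,W)$ and $g\in\Delta'$, put
\[
x[g]=\bigl(x(g)\bmod(\tau-1)W\bigr)\in R .
\]
The group $\Delta'$ acts trivially on $W/(\tau-1)W$. So $x[g]$ is
independent of the cocycle, $R$-linear in $x$, and a homomorphism in $g$.
Let $e[g]\in X/\mf{a}_mX$ be the linear form $y\mapsto y[g]$ on $Y$. The
following is a variant of the usual Chebotarev argument
\cite[\S3.6]{MR}.

\begin{lem}\label{lemcheb}
\begin{enumerate}[{\rm (i)}]
\item As $g$ runs over $\Delta$, the elements $\kappa_n[g]$ generate
$\Ind(\kappa_n)$, and the elements $e[g]$ generate $X/\mf{a}_mX$.
\item For each $g\in\tau\Delta$ there is a prime $\ell\in\mca{P}_m$, not
dividing $n$, with
\[
R\,v_\ell(\kappa_{n\ell})=R\,\kappa_n[g],\qquad R\,e_\ell=R\,e[g].
\]
\item Every finite subset of $\mca{P}_m$ lies in a finite subset $S$ of
$\mca{P}_m$ for which $H^1_{\Sigma\cup S}(T)$ is $R$-free.
\end{enumerate}
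\end{lem}

\begin{proof}
(i) We first show that if $0\ne x\in H^1(\QQ,W)$, then $x[g]\ne0$ for some
$g\in\Delta$. By \eqref{eqdisj}, (A3), (A5) and inflation--restriction,
$H^1(\Omega(\mu_n)/\QQ,W)=0$. So $x$ restricts to a nonzero
$G_\QQ$-equivariant homomorphism $\Delta\to W$. The $R$-span of its image
is a nonzero $R[G_\QQ]$-submodule. It contains $W[\mf{m}]$, which is
simple by (A1). The surjection $W\to R$ splits $R$-linearly, so it does not
kill $W[\mf{m}]$. This proves the claim.

It follows that the forms $e[g]$ have trivial common kernel, so they
generate $\Hom_R(Y,R)$. Next, the elements $\kappa_n[g]$ lie in
$\Ind(\kappa_n)$. If $a\in R$ kills them all, then $a\kappa_n=0$ by the
claim, so $a$ kills $\Ind(\kappa_n)$. The two ideals thus have the same
annihilator, and are equal.

(ii) Choose cocycles for $\kappa_n$ and for the finitely many elements of
$Y$. Let $E/\QQ$ be a finite Galois extension through which these cocycles
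and the action on $T$ factor, and which contains $\mu_n$ and $\mu_{\#R}$.
By Chebotarev's theorem there is a prime $\ell\notin\Sigma$, prime to $n$
and unramified in $E$, with $\varphi|_E=g|_E$ for a suitable place above
$\ell$. Then $\varphi$ acts as $\tau$ on $T$ and $T^*$, we have
$\ell\in\mca{P}_m$, and $\ell\equiv1\bmod n$. The first equality is now
Lemma \ref{lemfs}. The second holds because $e_\ell$ and $e[g]$ have the
same kernel, by \eqref{eqker}.

(iii) Since $e[g]=e[\tau g]-e[\tau]$, parts (i) and (ii) show that the
elements $e_\ell$ generate $X/\mf{a}_mX$. Take $S$ so large that those
with $\ell\in S$ already generate. By \eqref{eqker}, Lemma
\ref{lemcontrol}(ii) applies to $S$.
\end{proof}

\section{The ideals $\mf{C}_i(\cc)$}\label{secCi}

We describe Ohshita's ideals in terms of the classes $\kappa_n$, and then
compute $\mf{C}_0(\cc)$.

\subsection{The construction}

\begin{dfn}\label{dfnC}
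For $i\ge0$ and $m\ge1$, let $\mf{C}_{i,m}$ be the ideal of $\Lambda$
containing $\mf{a}_m$ whose image in $R_m$ is
\[
\sum_{n\in\mca{N}_m,\ \nu(n)\le i}\Ind(\kappa_{n,m}).
\]
Put $\mf{C}_i(\cc)=\bigcap_m\mf{C}_{i,m}$.
\end{dfn}

The intersection is decreasing. The short argument is taken from
\cite[\S4.1]{Oh}.

\begin{lem}\label{lemdecr}
We have $\mf{C}_{i,m+1}\subseteq\mf{C}_{i,m}$.
\end{lem}

\begin{proof}
Let $n\in\mca{N}_{m+1}\subseteq\mca{N}_m$, and let $f'$ be a linear form
on $H^1(\QQ,T_{m+1})$. Multiplication by $\theta=\varpi x_1\cdots x_r$
maps $R_m$ isomorphically onto $R_{m+1}[\mf{a}_m]$. It induces
$\theta_*\colon H^1(\QQ,T_m)\to H^1(\QQ,T_{m+1})$, which sends
$\kappa_{n,m}$ to $\theta\kappa_{n,m+1}$. The linear form
$\theta^{-1}\circ f'\circ\theta_*$ therefore sends $\kappa_{n,m}$ to
$f'(\kappa_{n,m+1})\bmod\mf{a}_m$.
\end{proof}

\begin{rem}
Let us check that Definition \ref{dfnC} agrees with \cite[\S4.1]{Oh}.
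There are three differences of form.
\begin{enumerate}[(i)]
\item Ohshita applies $R[H_n]$-linear forms on $H^1(\QQ(\mu_n),T)$ to an
invariant class, and divides by $\sum_{h\in H_n}h$. These forms are the
maps $x\mapsto\sum_hf(h^{-1}x)h$ with $f$ an $R$-linear form. For
invariant $x$ the resulting ideal is therefore $\Ind(x)$.
\item He uses modified classes $\kappa_n^{\mathrm{univ}}$. Once the
generators $\sigma_\ell$ are fixed, his formula has the shape
$\kappa_n^{\mathrm{univ}}=\kappa_n+\sum_{d\mid n,\,d<n}a_{n,d}\kappa_d$
with $a_{n,d}\in R$. This substitution is unitriangular. It changes
neither the span of the classes with $\nu(n)\le i$ nor the sum of their
ideals $\Ind$.
\item He takes the projective limit over all ideals
$(\varpi^{m_0},x_1^{m_1},\dots,x_r^{m_r})$. The ideals $\mf{a}_m$ are
cofinal among these, and
$\varprojlim\mf{C}_{i,m}/\mf{a}_m=\bigcap_m\mf{C}_{i,m}$.
\end{enumerate}
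\end{rem}

\subsection{The ideal $\mf{C}_0(\cc)$}

\begin{lem}\label{lemC0}
For every height one prime $\mf{p}$ we have
$\mf{C}_0(\cc)\Lambda_\mf{p}=\Ind_\Lambda(\cc)\Lambda_\mf{p}$. Under
{\rm (NV)} this ideal is nonzero.
\end{lem}

\begin{proof}
By \eqref{eqcx}, $H^1_\Sigma(\TT)$ is a submodule of $F=F^1_\emptyset$
with torsion-free quotient, and $H^1_\Sigma(T_m)\subseteq F/\mf{a}_mF$.
Let $\mf{c}$ be the ideal generated by the coordinates of $c(1)$ in $F$.
It is nonzero under (NV). Since $\kappa_{1,m}$ is the reduction of $c(1)$,
we have $\mf{C}_{0,m}=\mf{c}+\mf{a}_m$, so $\mf{C}_0(\cc)=\mf{c}$. Over
the discrete valuation ring $\Lambda_\mf{p}$, the module
$H^1_\Sigma(\TT)_\mf{p}$ is a direct summand of $F_\mf{p}$. Hence
$\Ind_\Lambda(\cc)\Lambda_\mf{p}=\mf{c}\Lambda_\mf{p}$.
\end{proof}

\section{Comparison of $\mf{C}_i(\cc)$ and $\mf{C}_{i+1}(\cc)$}
\label{secstep}

This section proves Theorem \ref{thmstep}. We work over one ring $R_m$ in
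\S\ref{ssfinite}, and pass to $\Lambda$ in \S\ref{sslimit}.

\subsection{The inequality at finite level}\label{ssfinite}

\begin{prop}\label{propkey}
Let $n\in\mca{N}_m$ with $\nu(n)\le i$, and let $\mf{d}$ be an ideal of
$R=R_m$. Let $\psi\colon X/\mf{a}_mX\to R/\mf{d}$ be an $R$-linear map
with $\psi(e_q)=0$ for all primes $q\mid n$. If the class of $t\in R$ lies
in the image of $\psi$, then
\[
t^2\Ind(\kappa_n)\subseteq\mf{C}_{i+1,m}\,\mf{d}.
\]
\end{prop}

\begin{proof}
Put $\mf{b}=\mf{C}_{i+1,m}\mf{d}\subseteq R$, and use the notation of
\S\ref{ssaux}. Consider the homomorphisms
\begin{align*}
\alpha&\colon\Delta'\longrightarrow\Ind(\kappa_n),&
\alpha(g)&=\kappa_n[g],\\
\beta&\colon\Delta'\longrightarrow R/\mf{d},&
\beta(g)&=\psi(e[g]).
\end{align*}
Since $\Ind(\kappa_n)\mf{d}\subseteq\mf{b}$, the product
$B(g,h)=\alpha(g)\beta(h)$ is a well-defined biadditive map to $R/\mf{b}$.

\emph{Step 1: $B(g,g)=0$ for $g\in\tau\Delta$.}
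Choose $\ell$ for $g$ as in Lemma \ref{lemcheb}(ii). Then choose $S$ as in
Lemma \ref{lemcheb}(iii), containing the primes dividing $n\ell$. For
$q\in S$ lift $\psi(e_q)$ to $b_q\in R$, taking $b_q=0$ when $q\mid n$.
By \eqref{eqrec}, the linear form
\[
f=\sum_{q\in S}b_qv_q\colon H^1_{\Sigma\cup S}(T)\longrightarrow R
\]
takes values in $\mf{d}$. Its source is free and $\nu(n\ell)\le i+1$, so
$\kappa_{n\ell}\in\mf{C}_{i+1,m}H^1_{\Sigma\cup S}(T)$. Hence
$f(\kappa_{n\ell})\in\mf{b}$. On the other hand,
$v_q(\kappa_{n\ell})=0$ for $q\nmid n\ell$, so
$f(\kappa_{n\ell})=b_\ell v_\ell(\kappa_{n\ell})$. By the choice of
$\ell$, the element $B(g,g)$ is a multiple of this product modulo
$\mf{b}$. So it is zero.

\emph{Step 2: polarization.}
For $g\in\Delta$, Step 1 gives
\[
2B(g,g)=B(\tau g,\tau g)+B(\tau g^{-1},\tau g^{-1})-2B(\tau,\tau)=0 .
\]
As $p$ is odd, $B$ is alternating on $\Delta$. So the map
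\[
\Delta^3\longrightarrow R/\mf{b},\qquad
(g,h,h')\longmapsto\alpha(g)\beta(h)\beta(h')
\]
is skew-symmetric in its first two arguments and symmetric in its last
two. The two transpositions are conjugate in the symmetric group, so such
a map equals its own negative. It is therefore zero. By Lemma
\ref{lemcheb}(i), $\alpha(\Delta)$ generates $\Ind(\kappa_n)$ and
$\beta(\Delta)$ generates the image of $\psi$. Thus
$t^2\Ind(\kappa_n)\subseteq\mf{b}$.
\end{proof}

\subsection{Passage to the limit}\label{sslimit}

\begin{proof}[Proof of Theorem \ref{thmstep}]
Write $\mf{p}=\pi\Lambda$, and put
$\mf{q}=\Lambda\cap\pi^d\mf{C}_{i+1}(\cc)\Lambda_\mf{p}$. Suppose that
$\mf{C}_i(\cc)\not\subseteq\mf{q}$. Ideals of $\Lambda$ are closed, so
there is $m_0$ such that $\mf{C}_i(\cc)$ is not contained in the open
ideal $U=\mf{q}+\mf{a}_{m_0}$.

For each $m\ge m_0$ we then have $\mf{C}_{i,m}\not\subseteq U$. So there
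are $n_m\in\mca{N}_m$ with $\nu(n_m)\le i$ and
$a_m\in\Lambda\setminus U$ such that
\[
(a_m\bmod\mf{a}_m)\in\Ind(\kappa_{n_m,m}).
\]
Lift the elements $e_q\in X/\mf{a}_mX$, for $q\mid n_m$, to $X$. Pad the
list with zeros to obtain $z_m\in X^i$. The space
$(\Lambda\setminus U)\times X^i$ is compact, so the sequence $(a_m,z_m)$
has a cluster point $(a,z)$ in it. In particular $a\notin\mf{q}$.

Any $i$ vectors in $\Lambda_\mf{p}^{i+1}$ are killed by some surjective
linear form, because $\Lambda_\mf{p}$ is a discrete valuation ring. So the
hypothesis on $X_\mf{p}$ yields a surjection
$X_\mf{p}\to\Lambda_\mf{p}/\pi^d\Lambda_\mf{p}$ killing the $i$ components
of $z$. Clearing denominators, we obtain a $\Lambda$-linear map
\[
\psi\colon X\longrightarrow\Lambda/\pi^d\Lambda
\]
that kills these components, and whose image contains the class of some
$t\in\Lambda\setminus\mf{p}$.

Given $j\ge m_0$, choose $m\ge j$ with $(a_m,z_m)\equiv(a,z)$ modulo
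$\mf{a}_j$. Let $\mf{d}$ be the image of $\pi^d\Lambda+\mf{a}_j$ in $R_m$.
The map $X/\mf{a}_mX\to R_m/\mf{d}$ induced by $\psi$ kills $e_q$ for all
$q\mid n_m$. Proposition \ref{propkey} and Lemma \ref{lemdecr} give
\[
t^2a\in\pi^d\mf{C}_{i+1,m}+\mf{a}_j\subseteq\pi^d\mf{C}_{i+1,j}+\mf{a}_j .
\]
Thus the compact sets
$\{b\in\mf{C}_{i+1,j}\mid t^2a-\pi^db\in\mf{a}_j\}$ are nonempty, and they
decrease with $j$. A common point $b$ lies in $\mf{C}_{i+1}(\cc)$ and
satisfies $t^2a=\pi^db$. Since $t\notin\mf{p}$, this gives $a\in\mf{q}$,
a contradiction.
\end{proof}

\section{Proof of main results}\label{secpf}

It remains to add up the inequalities of Theorem \ref{thmstep}. Assume
(NV), fix a height one prime $\mf{p}$, and put
$c_i=\ord_\mf{p}\mf{C}_i(\cc)$. By Lemma \ref{lemC0},
\[
0\le c_i\le c_0=\ord_\mf{p}\Ind_\Lambda(\cc)<\infty .
\]

\begin{proof}[Proof of Theorem \ref{thmA}]
If $X$ were not torsion, then $X_\mf{p}$ would surject onto
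$\Lambda_\mf{p}$. Theorem \ref{thmstep} with $i=0$ would give $c_0\ge d$
for every $d$, which is impossible.

Let $d_1\ge d_2\ge\cdots$ be the exponents of the elementary divisors of
$X_\mf{p}$. By \eqref{eqFitt}, the $i$-th Fitting ideal of $X_\mf{p}$ has
valuation $f_i=\sum_{j>i}d_j$. Theorem \ref{thmstep} applies with
$d=d_{i+1}=f_i-f_{i+1}$, and gives $c_i\ge c_{i+1}+f_i-f_{i+1}$. Since
$f_i=0$ for large $i$, we obtain
\begin{equation}\label{eqchain}
c_0-f_0\ \ge\ c_1-f_1\ \ge\ c_2-f_2\ \ge\ \cdots\ \ge\ 0 .
\end{equation}
In particular $c_i\ge f_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Condition (MC) gives $c_0=f_0$. By \eqref{eqchain}, $c_i=f_i$ for all $i$.
The exponents of $X_\mf{p}$ are recovered as $d_{i+1}=c_i-c_{i+1}$.
\end{proof}

\begin{rem}
The equality at $\mf{p}$ uses only the $\mf{p}$-part of (MC). Without
(MC), \eqref{eqchain} bounds every defect $c_i-f_i$ by the defect
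$c_0-f_0$ in the main conjecture. It also reproves, under the present
hypotheses, Ochiai's inclusion
$\cha_\Lambda(X)\supseteq\Ind_\Lambda(\cc)$ from \cite{Oc}.
\end{rem}

\section{Application to cyclotomic deformations}\label{secapp}

For a cyclotomic deformation, the extension hypothesis on $\cc$ is
automatic, as observed in \cite[\S3.1]{Oh}. The case $s=1$ of the
following corollary is \cite[Theorem 1.3]{Oh}.

\begin{cor}\label{corcyc}
Let $\TT_0$ be a representation over $\Lambda_0=\mca{O}[[x_1,\dots,x_s]]$
satisfying {\rm (A1)--(A3)} and {\rm (A5)--(A7)}. Put
$\Lambda=\Lambda_0[[\Gamma]]$ and $\TT=\TT_0^\cyc$. Then the conclusion of
Theorem \ref{thmB} holds for every Euler system $\cc$ for $\TT$
satisfying {\rm (MC)}.
\end{cor}

\begin{proof}
The modules $\TT$ and $\TT_0$ have the same residual representation and
the same field $\Omega$, and $\tau$ has trivial image in $\Gamma$. So
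$\TT$ inherits the hypotheses. The diagonal map of $\Gamma$ induces a ring
homomorphism
\[
\Lambda=\Lambda_0[[\Gamma]]\longrightarrow
\Lambda_0[[\Gamma\times\Gamma]]=\Lambda[[\Gamma]],
\]
which is a section of the augmentation. Base change along it turns $\TT$
into $\TT^\cyc$, and turns $\cc$ into an extension of $\cc$ in the
cyclotomic direction. So Theorem \ref{thmB} applies.
\end{proof}

The application to Beilinson--Kato elements for ordinary and nearly
ordinary Hida deformations in \cite[\S7]{Oh} uses the three main theorems
of that paper only through their statements. It therefore carries over
unchanged.

\end{document}
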